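\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\I}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\bPhi}{\overline\Phi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cum}{cum}

\begin{document}

\title[Condensation at integer excess]{Condensation in scale-free geometric graphs:\\ integer excess and uniform asymptotics}
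\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van der Hofstad, van der Hoorn, Kerriou, Maitra and M\"orters found the probability that a scale-free geometric random graph in volume $n$ has $\rho n$ excess edges, provided that $\rho$ is not an integer. We remove this restriction. Under weaker assumptions, and for regularly varying weights, we prove an asymptotic formula for the upper tail of the number of edges that holds uniformly over all thresholds of order at most~$n$. For integer $\rho$ we evaluate it, with constants, for scale-free percolation, the heavy-tailed Boolean model, the age-dependent random connection model, and profiles that approach their maximum polynomially. This locates the transition between condensates of $\rho$ and of $\rho+1$ hubs. It also reveals a third mechanism. If the connection probability decays slowly in space, then $\rho$ hubs are assisted by one vertex of mesoscopic degree, and the exponent of the probability varies continuously with the rate of that decay.
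\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation}

When a system of heavy-tailed components is forced to carry too much mass, the surplus condenses in a few components. If each component has limited capacity, the number of components in the condensate jumps whenever the surplus passes a multiple of that capacity. This paper describes what happens at the jumps when the mass is the number of edges of a scale-free geometric random graph.

The simplest system of this kind is the sum $\sum_{i\le n}W_i\wedge n$ of independent variables with $\P(W_i>w)=w^{1-\beta}$, $\beta>2$. To exceed its mean by $\rho n$, it lets $\lceil\rho\rceil$ summands take values of order $n$, at a cost of $n^{-(\beta-2)}$ each. This is the fewest-big-jumps principle, proved for general cut-offs and non-integer $\rho$ by Kerriou and M\"orters~\cite{KM}. For a sharp cut-off the integer case was treated by Chakrabarty~\cite{Ch12,Ch17}. For sharply censored summands of finite variance, Chong and Borovkov~\cite{CB} obtained asymptotics that are uniform across the integers.

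In a graph on about $n$ vertices the capacity of a vertex is $n$. Stegehuis and Zwart~\cite{SZ} proved the corresponding principle for Chung--Lu graphs. For geometric graphs, van der Hofstad, van der Hoorn, Kerriou, Maitra and M\"orters~\cite[Theorem~1.1]{HHKMM} showed that the edge set $E_n$ satisfies
\begin{equation}\label{eq:source}
\P\big(|E_n|\ge n(\mu+\rho)\big)=(F(\rho)+o(1))\,n^{-\lceil\rho\rceil(\beta-2)}\qquad\text{for non-integer }\rho>0,
\end{equation}
where $\mu$ is the typical edge density. Both papers leave the integer case open. Section~2.4 of~\cite{HHKMM} discusses it heuristically for three sums of independent variables, and predicts a logarithmic correction for one of them and a phase transition for another.

At $\rho=k$, a set of $k$ hubs supplies the surplus to leading order and no more. The outcome is therefore decided by three quantities of order $o(n)$:
\begin{itemize}
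\item[$\rhd$] the number of vertices that the hubs fail to reach;
\item[$\rhd$] the fluctuations of the edge count, given the hubs;
\item[$\rhd$] the \emph{finite-volume defect} $n\mu-\E|E_n|$, which accounts for the edges that are too long to fit into volume $n$.
\end{itemize}
We control all three by conditioning on the $k$ heaviest vertices and proving, for the rest of the graph, a uniform tail estimate of the type known for independent sums from the work of Nagaev and Rozovskii~\cite{Na,Ro}. This gives a single formula for all thresholds of order at most $n$, integer or not. The non-universal behaviour at the integers appears when the formula is evaluated.

\medskip
\textbf{Outline.} The models are defined in Section~\ref{sec:models} and the results are stated in Section~\ref{sec:results}. Section~\ref{sec:overview} derives them from five propositions, whose proofs occupy Sections~\ref{sec:degrees} to~\ref{sec:defect}.

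\medskip
\textbf{Notation.} We write $x_n\sim y_n$ if $x_n/y_n\to1$, and $x_n\asymp y_n$ if the ratio stays bounded away from $0$ and $\infty$. The constants $c,C>0$ change from line to line. They may depend on the model and on fixed parameters such as $k$, but not on $n$. Inequalities are asserted for large $n$. The standard normal tail is $\bPhi$, the volume of the unit ball of $\R^d$ is $\mathsf v_d$, and $\Q_n=[-\frac12n^{1/d},\frac12n^{1/d})^d$.

\subsection{Geometric random graph models}\label{sec:models}

We work with the weight-dependent random connection model~\cite{GHMM}, set up as in~\cite{HHKMM}. Let $\T_n^d$ be the torus of volume $n$, with Euclidean torus metric $d_n$. The vertex set of $G_n$ is either the integer lattice in $\T_n^d$, where $n^{1/d}$ is an integer (\emph{lattice case}), or a Poisson process of unit intensity (\emph{Poisson case}). The vertices carry independent copies $W_x$ of a weight $W\ge1$. Given vertices and weights, distinct vertices $x,y$ are joined independently with probability
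\[
\varphi\Big(\frac{d_n(x,y)^d}{\kappa(W_x,W_y)}\Big).
\]
The \emph{profile} $\varphi\colon[0,\infty)\to[0,1]$ is nonincreasing and integrable. The \emph{kernel} $\kappa\colon[1,\infty)^2\to(0,\infty)$ is symmetric and nondecreasing in both arguments. The edge set is $E_n$, and $W_{(1)}>W_{(2)}>\cdots$ are the ordered weights. The principal examples of~\cite{HHKMM} have Pareto weights, $\P(W>w)=w^{1-\beta}$, and are as follows, with $\alpha>1$.

\smallskip
\noindent\textbf{(i) Scale-free percolation}~\cite{DHH}: $\varphi(x)=1-\exp(-x^{-\alpha})$ and $\kappa(v,w)=vw$.

\smallskip
\noindent\textbf{(ii) Boolean model}: $\varphi=\mathbf 1_{[0,1]}$ and $\kappa(v,w)=(v^{1/d}+w^{1/d})^d$. Here we put $\alpha:=2$.

\smallskip
\noindent\textbf{(iii) Age-based preferential attachment}~\cite{GGLM}: $\varphi(x)=1\wedge x^{-\alpha}$ and $\kappa(v,w)=(v\vee w)(v\wedge w)^{\beta-2}$.

\subsection{Main results}\label{sec:results}

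Throughout, $\beta>2$ and $\tau:=\beta-1$.

\medskip
\noindent\textbf{Assumption G.} The law of $W$ has no atoms, and $\P(W>w)=w^{-\tau}L(w)$ with $L$ slowly varying. The profile is continuous at $0$, and $p:=\varphi(0)>0$. For every $w\ge1$ the limit $K(w):=\lim_{v\to\infty}\kappa(v,w)/v$ exists in $(0,\infty)$, and $\E[\sup_{v\ge1}\kappa(v,W)/v]<\infty$.

\medskip
This is weaker than the hypothesis of~\cite{HHKMM}. There the weights are Pareto, and $cv\le\kappa(v,w)\le Cvw^{\gamma}$ for $v\ge w$, where $\gamma:=(\beta-2)\vee1<\tau$. As $\gamma\ge1$, the upper bound extends by symmetry to all $v,w$, which gives our integrability condition. We need neither polynomial decay of $\varphi$ nor the absence of flat pieces.

Let $\ell$ be counting measure on $\Z^d\setminus\{0\}$ in the lattice case and Lebesgue measure in the Poisson case. Put
\[
\lambda(w,z):=\E\,\varphi\Big(\frac{\|z\|^d}{\kappa(w,W)}\Big),\qquad
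\lambda(w):=\int\lambda(w,z)\,\ell(dz),\qquad
\pi_n(w):=\int_{\Q_n}\lambda(w,z)\,\ell(dz),
\]
so that $\pi_n(w)$ is the mean degree of a vertex of weight $w$. The edge density, the mean edge count and the finite-volume defect are
\[
\mu:=\tfrac12\E\lambda(W),\qquad m_n:=\E|E_n|=\tfrac n2\E\pi_n(W),\qquad b_n:=n\mu-m_n .
\]
Proposition~\ref{prop:degrees} shows that $0\le b_n=o(n)$, that $\pi_n(w)\sim c_*w$ for $1\ll w\ll n$, and that $\pi_n(ny)\sim n\Lambda(y)$, where
\[
c_*:=\mathsf v_d\,\E[K(W)]\int_0^\infty\varphi(x)\,dx,\qquad
\Lambda(y):=\int_{\Q_1}\E\,\varphi\Big(\frac{\|z\|^d}{yK(W)}\Big)\,dz .
\]

\emph{Scales.} Let
\[
T_n(u):=n\P(W>u),\qquad q_n:=T_n(n),\qquad S(h):=\E[W^2\I{W\le h}].
\]
For Pareto weights, $q_n=n^{-(\beta-2)}$. If $\beta<3$, choose $a_n$ with $T_n(a_n)=1$, and let $Z$ be the centred $\tau$-stable variable with L\'evy measure $\tau x^{-\tau-1}dx$ on $(0,\infty)$. It satisfies $\P(Z>x)\sim x^{-\tau}$ and $\P(Z\ge0)=1-1/\tau$, see~\cite{Zo}. If $\beta\ge3$, choose $a_n\to\infty$ with $a_n^2\asymp nS(a_n)$, and set $h_n:=a_nT_n(a_n)^{1/(4\tau)}$. For Pareto weights we take
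\[
a_n=n^{1/\tau}\ \ (\beta<3),\qquad a_n=\sqrt{n\log n}\ \ (\beta=3),\qquad a_n=\sqrt n\ \ (\beta>3).
\]

\emph{Planted hubs.} Let $\nu_n$ be the intensity measure of the pairs (position, weight); it has total mass $n$. Let $\cH_k$ be the set of tuples $\bxi=(\xi_1,\dots,\xi_k)$, $\xi_i=(x_i,w_i)$, with distinct positions and $w_1>\dots>w_k$. The set $\cH_0$ consists of the empty tuple, which has mass one, and $w_0:=\infty$. Under $\P^\bxi$ the vertices $\xi_i$ are \emph{planted}: they are added to the Poisson process, or they replace the lattice vertices at $x_1,\dots,x_k$. All other vertices are called \emph{free}. Let $X$ be the number of edges with a free endpoint. Let $X_h$ be the number of these that remain when the free vertices of weight above $h$ are deleted. For $\beta\ge3$ put
\[
\sigma_n(\bxi)^2:=\Var^\bxi(X_{h_n}).
\]
This variance is of order $a_n^2$ and is given explicitly by \eqref{eq:varlin} and~\eqref{eq:varrem}.

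The following function will approximate the probability that the rest of the graph makes up a shortfall of $u$ edges left by the hubs. With $\Pi_n(u,w):=n\P(\pi_n(W)\ge u,\,W<w)$, let
\begin{equation}\label{eq:Psi}
\Psi_n(u,\bxi):=
\begin{cases}
\P(c_*a_nZ\ge u)\,L(u\vee a_n)/L(a_n) & \text{if } u\le n/\log n,\ \beta<3,\\[1mm]
\bPhi\big(u/\sigma_n(\bxi)\big)+c_*^\tau\,T_n(u\vee a_n) & \text{if } u\le n/\log n,\ \beta\ge3,\\[1mm]
\Pi_n(u,w_k) & \text{if } u>n/\log n.
\end{cases}
\end{equation}

\begin{thm}[Uniform upper tail]\label{thm:main}
Suppose that Assumption~G holds and fix an integer $k\ge0$. Uniformly over all $t$ with $|t-kpn|\le pn/2$, as $n\to\infty$,
\[
\P\big(|E_n|\ge m_n+t\big)\sim J_n(t):=\int_{\cH_k}\Psi_n\Big(t-\sum_{i=1}^k\pi_n(w_i),\,\bxi\Big)\,\nu_n^{k}(d\bxi).
\]
Moreover, the conditional law of the $k$ heaviest vertices, given $|E_n|\ge m_n+t$, is within total variation distance $o(1)$ of the law whose $\nu_n^k$-density is the integrand divided by $J_n(t)$.
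\end{thm}

For every $C$, finitely many of these windows cover $[0,Cn]$. The window $k=0$ contains the Gaussian or stable limit and all upper moderate deviations. The event in~\eqref{eq:source} corresponds to $t=\rho n+b_n$. For $j\ge1$ let
\[
F_j(\rho):=\frac{\tau^j}{j!}\int_{(0,\infty)^j}\I{\Lambda(y_1)+\dots+\Lambda(y_j)>\rho}\prod_{i=1}^jy_i^{-\beta}\,dy_i .
\]

\begin{cor}[Non-integer excess]\label{cor:nonint}
Under Assumption~G, if $(j-1)p<\rho<jp$, then $\P(|E_n|\ge n(\mu+\rho))\sim F_j(\rho)\,q_n^j$.
\end{cor}

This is \eqref{eq:source} under our weaker hypothesis. We now evaluate $J_n$ at $\rho=kp$, the values excluded in~\cite{HHKMM}. Let
\[
\alpha_c:=2-\frac1{\tau\wedge2}.
\]

\noindent\textbf{Assumption P.} Assumption~G holds with Pareto weights. We have $\kappa(v,w)\le Cvw^\gamma$ for $v\ge w$, and $\varphi(x)\le Cx^{-\alpha}$ for some $\alpha>1$. If $\alpha\le\alpha_c$, then also $x^\alpha\varphi(x)\to c_\infty>0$ as $x\to\infty$.

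\medskip
Examples (i)--(iii) satisfy this with $p=1$. For $\alpha\le\alpha_c$ the defect turns out to be $b_n\sim Bn^{2-\alpha}$, where
\[
B:=\frac{c_\infty}2\,\E[\kappa(W,W')^\alpha]\int_{\R^d\setminus\Q_1}\|z\|^{-d\alpha}\,dz
\]
and $W'$ is an independent copy of $W$. Put $b:=B$ if $\alpha=\alpha_c$ and $\beta\ne3$, and $b:=0$ otherwise.

If $\beta<3$, let $Z_k:=c_*Z$. If $\beta\ge3$, let $Z_k$ be centred normal with variance $s_k^2$, where $s_k=c_*$ for $\beta=3$, and for $\beta>3$
\[
s_k^2:=\mu+kp(1-p)+
\begin{cases}
\E[(\lambda(W)+kp)^2] & \text{(Poisson case)},\\[1mm]
\Var\lambda(W)-\sum_{z\ne0}\big(\E[\lambda(W,z)^2]-\frac12\E[\lambda(W,z)]^2\big) & \text{(lattice case)}.
\end{cases}
\]
Finally, set
\[
\chi:=\frac1{\tau\wedge2}\vee(2-\alpha)<1,\qquad
\Theta_n:=\begin{cases}\P(Z_k\ge b) & \text{if }\alpha\ge\alpha_c,\\[1mm]
(c_*/B)^\tau\,n^{1-(2-\alpha)\tau} & \text{if }\alpha<\alpha_c.\end{cases}
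\]
For $\alpha>\alpha_c$ this is simply $\Theta_n=1-1/(\tau\wedge2)$.

\begin{thm}[Integer excess in the principal examples]\label{thm:examples}
Let $k\ge1$ be an integer and $y_*:=(\sqrt d/2)^d$. Put $y_n:=y_*\big((1-\chi)\log n\big)^{1/\alpha}$ in Example~{\rm(i)}, and $y_n:=y_*$ in Examples~{\rm(ii)} and~{\rm(iii)}. Then
\[
\P\big(|E_n|\ge n(\mu+k)\big)\sim\frac{\Theta_n}{k!}\;y_n^{-k(\beta-1)}\,n^{-k(\beta-2)} .
\]
Conditionally on this event, $(W_{(i)}/(ny_n))_{i\le k}$ converges in law to the decreasing order statistics of $k$ independent copies of $W$. If $\alpha<\alpha_c$, then in addition $W_{(k+1)}/n^{2-\alpha}$ converges in law to $(B/c_*)W$.
\end{thm}

\begin{remark}[A mesoscopic vertex]
For $\alpha<\alpha_c$ the defect exceeds the fluctuations, so that even $k$ vertices joined to all others fall short. The missing edges come from one vertex of weight of order $n^{2-\alpha}$. The extra exponent $(2-\alpha)(\beta-1)-1$ lies strictly between $0$ and $\beta-2$. Thus the polynomial order is neither that of $k$ hubs nor that of $k+1$ hubs.
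\end{remark}

\begin{remark}[Comparison with independent sums]
In Examples (ii) and (iii) the result is the product of a hub term and a bulk term, as for the censored sums in~\cite{Ch12} and \cite[Theorem~2]{CB}. The logarithmically enlarged hubs in Example~(i) follow the strategy proposed in \cite[Section~2.4, case~(b)]{HHKMM}.
\end{remark}

If the profile approaches its maximum polynomially, as $\varphi(x)=1/(1+x^\alpha)$ does, a further hub may be cheaper than enlarging the first $k$.

\begin{thm}[Transition between $k$ and $k+1$ hubs]\label{thm:poly}
Suppose that Assumption~P holds and that $p-\varphi(x)\sim c_0x^\eta$ as $x\downarrow0$, where $c_0,\eta>0$. For an integer $k\ge1$ let
\[
\theta:=\frac{k\tau}\eta,\qquad D:=c_0\,\E[K(W)^{-\eta}]\int_{\Q_1}\|z\|^{d\eta}dz,\qquad
A:=\frac{\Gamma(1+\tau/\eta)^k}{k!\,\Gamma(1+\theta)\,D^\theta}.
\]
Then $\P\big(|E_n|\ge n(\mu+kp)\big)\sim(I_n+H_n)\,n^{-k(\beta-2)}$, where
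\begin{align*}
I_n&:=\begin{cases}
A\,\E[(Z_k-b)_+^\theta]\,(a_n/n)^\theta & \text{if }\alpha\ge\alpha_c\text{ and }(k<\eta\text{ or }\beta\ge3),\\[1mm]
A\,\dfrac{\Gamma(1+\theta)\Gamma(\tau-\theta)}{\Gamma(\tau)}\,\Theta_n\,(Bn^{1-\alpha})^\theta & \text{if }\alpha<\alpha_c\text{ and }k<\eta,\\[2mm]
0 & \text{otherwise},
\end{cases}\\[1mm]
H_n&:=\begin{cases}
0 & \text{if }k<\eta,\\
A\,\tau c_*^\tau(1-\chi)\,n^{-(\beta-2)}\log n & \text{if }k=\eta,\\
F_{k+1}(kp)\,n^{-(\beta-2)} & \text{if }k>\eta.
\end{cases}
\end{align*}
In the last case $0<F_{k+1}(kp)<\infty$.
\end{thm}

\begin{remark}[Location of the transition]
Let $\alpha\ge\alpha_c$. The term $I_n$ comes from $k$ hubs of weight of order $n(n/a_n)^{1/\eta}$. For $k>\eta$, the term $H_n$ comes from $k+1$ hubs of weight of order $n$. The first term dominates for $k<k_c$ and the second for $k>k_c$, where
\[
k_c=\eta\quad\text{if }\beta\le3,\qquad k_c=2\eta\,\frac{\beta-2}{\beta-1}\quad\text{if }\beta>3.
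\]
A transition depending on $k$ and $\beta$ was predicted in \cite[Section~2.4, case~(c)]{HHKMM} for an independent sum that corresponds to $\eta=1$.
\end{remark}

\section{Overview and proof strategies}\label{sec:overview}

\subsection{Uniform upper tail: Strategy and proof of Theorem~\ref{thm:main}}

Fix $k$ and an arbitrary sequence $t=t_n$ with $|t-kpn|\le pn/2$. For $\bxi\in\cH_k$ write
\[
u=u(\bxi):=t-\sum_{i=1}^k\pi_n(w_i),\qquad
Q_n(\bxi):=\P^\bxi\big(|E_n|\ge m_n+t,\text{ all free weights are below }w_k\big),
\]
and abbreviate $\Psi_n(\bxi):=\Psi_n(u(\bxi),\bxi)$. On the event $\{|E_n|\ge m_n+t\}$, the $k$ heaviest vertices have the density $Q_n$ with respect to $\nu_n^k$. This follows from the Mecke formula~\cite[Theorem~4.4]{LP} in the Poisson case, and from independence in the lattice case. In particular
\begin{equation}\label{eq:mecke}
\P(|E_n|\ge m_n+t)=\int_{\cH_k}Q_n\,d\nu_n^k .
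\end{equation}
We compare $Q_n$ with $\Psi_n$ in four steps.

\medskip
\noindent\textbf{Step 1. Degrees grow linearly and then saturate.}

\begin{prop}\label{prop:degrees}
Under Assumption~G the following hold.
\begin{enumerate}
\item[(a)] $\pi_n(w)\le\lambda(w)\le Cw$ and $\pi_n(w)\le pn$. Further, $0\le b_n=o(n)$.
\item[(b)] $\pi_n(w)\sim c_*w$ as $w\to\infty$ and $w/n\to0$.
\item[(c)] $\sup_{w\ge1}|\pi_n(w)/n-\Lambda(w/n)|\to0$. The function $\Lambda$ is continuous, has limits $\Lambda(0+)=0$ and $\Lambda(\infty)=p$, and is strictly increasing on $\{\Lambda<p\}$.
\end{enumerate}
\end{prop}

The proof is in Section~\ref{sec:degrees}. We record two consequences. By (b) and regular variation,
\begin{equation}\label{eq:Pi}
\Pi_n(z,w)\sim c_*^\tau T_n(z)\qquad\text{if }z\to\infty,\ z=o(n)\text{ and }w\ge cn.
\end{equation}
By (c) and Fubini's theorem, the set $\{\sum_{i\le j}\Lambda(y_i)=\rho\}$ is Lebesgue null for $\rho<jp$. Also, the image of $\nu_n/q_n$ under $(x,w)\mapsto w/n$ converges weakly to $\tau y^{-\beta}dy$ on every $[\delta,\infty)$. Hence
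\begin{equation}\label{eq:macro}
\nu_n^j\Big\{\bxi\in\cH_j\colon\sum_{i\le j}\pi_n(w_i)\ge\rho n+o(n)\Big\}\sim F_j(\rho)\,q_n^j\qquad\text{for }(j-1)p<\rho<jp,
\end{equation}
because $w_j/n$ is bounded away from zero on this set.

\medskip
\noindent\textbf{Step 2. The bulk has Gaussian or stable fluctuations.} The edges at the hubs must be counted with the bulk, since for $\beta>3$ they can contribute to its variance. For $\beta\ge3$ put $z_n:=a_nT_n(a_n)^{-1/(100\tau)}$.

\begin{prop}\label{prop:bulk}
Under Assumption~G the following hold uniformly in $\bxi\in\cH_k$.
\begin{enumerate}
\item[(a)] For even $j$ and all $h\ge1$, we have $\E^\bxi(X_h-\E^\bxi X_h)^j\le C_j\,(h^2+nS(h))^{j/2}$.
\item[(b)] If $\beta\ge3$, then $\sigma_n(\bxi)\asymp a_n$, and $\P^\bxi(X_{h_n}-\E^\bxi X_{h_n}\ge z)\sim\bPhi(z/\sigma_n(\bxi))$ uniformly in $z\le2z_n$.
\item[(c)] If $\beta<3$, then $(X-\E^\bxi X)/a_n$ converges in law to $c_*Z$.
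\end{enumerate}
\end{prop}

We prove this in Section~\ref{sec:bulk}, where one cumulant bound yields both (a) and (b). For $k=0$, limit laws for the edge count of the age-dependent model go back to Hirsch and Juh\'asz~\cite{HJ}.

\medskip
\noindent\textbf{Step 3. A fluctuation or one further vertex makes up the shortfall.}

\begin{prop}\label{prop:one}
Under Assumption~G, for every $\delta_0>0$ and uniformly over $\bxi\in\cH_k$ with $w_k\ge\delta_0n$,
\[
|Q_n(\bxi)-\Psi_n(\bxi)|=o\big(\Psi_n(\bxi)+q_n\big).
\]
\end{prop}

The proof, in Section~\ref{sec:one}, truncates the weights at a level depending on $u$, as is customary for big-jump estimates~\cite{Na,DDS}. Since the error is relative to $\Psi_n$, apart from the term $o(q_n)$, we can integrate it without knowing how fast the hubs saturate.

\medskip
\noindent\textbf{Step 4. Fewer than $k$ hubs do not suffice.}

\begin{prop}\label{prop:few}
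Under Assumption~G, for $k\ge1$ and all sufficiently small $\delta_0>0$,
\[
\P\big(|E_n|\ge m_n+(k-\tfrac12)pn,\text{ fewer than $k$ weights are at least }\delta_0n\big)=o(q_n^{k+1}).
\]
\end{prop}

This is proved in Section~\ref{sec:few}. Similar estimates appear in~\cite{HHKMM,SZ}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $J_n(t)\ge cq_n^{k+1}$. Choose $M$ with $\Lambda(M)>p-p/(4k+4)$. If $w_k\ge2Mn$, then $u\le\frac34pn\le\pi_n(Mn)$. Hence $\Psi_n(\bxi)\ge T_n(Mn)-T_n(2Mn)\ge cq_n$ if $u>n/\log n$, and $\Psi_n(\bxi)\ge cT_n(u\vee a_n)\ge cq_n$ otherwise. These $\bxi$ have mass at least $cq_n^k$, which gives the bound.

Let $\delta_0$ be so small that Proposition~\ref{prop:few} applies and $\pi_n(\delta_0n)<pn/4$. If $w_k<\delta_0n$, then $u>pn/4>\pi_n(w_k)$, and so
\begin{equation}\label{eq:support}
\Psi_n(\bxi)=0\qquad\text{for }w_k<\delta_0n .
\end{equation}
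The integral of $Q_n$ over this set is $o(q_n^{k+1})$ by Proposition~\ref{prop:few}. Its complement has mass $O(q_n^k)$. Proposition~\ref{prop:one} therefore gives
\[
\int_{\cH_k}|Q_n-\Psi_n|\,d\nu_n^k=o\big(J_n(t)+q_n^{k+1}\big)=o(J_n(t)).
\]
By \eqref{eq:mecke}, both claims hold along $(t_n)$. This sequence was arbitrary, so they hold uniformly.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonint}]
Take $t=\rho n+b_n$. Passing to subsequences, we may apply Theorem~\ref{thm:main} with $k=j-1$ or with $k=j$. If $k=j-1$, then $u\ge cn$ for all $\bxi$, so $J_n(t)$ is the left-hand side of~\eqref{eq:macro} up to a factor $1+O(1/n)$. If $k=j$, then $\Psi_n$ is bounded and satisfies~\eqref{eq:support}. For each $\eps>0$ it tends uniformly to $1$ on $\{u\le-\eps n\}$ and to $0$ on $\{u\ge\eps n\}$. So \eqref{eq:macro} applies again.
\end{proof}

\subsection{The principal examples: Strategy and proof of Theorem~\ref{thm:examples}}

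For the rest of Section~\ref{sec:overview}, Assumption~P holds and $t=kpn+b_n$. Then
\[
u=b_n+\sum_{i=1}^k\Delta_n(w_i),\qquad\text{where }\Delta_n(w):=pn-\pi_n(w)\ge0 .
\]
The next proposition, proved in Section~\ref{sec:defect}, identifies the defect and the variance.

\begin{prop}\label{prop:defect}
Under Assumption~P the following hold.
\begin{enumerate}
\item[(a)] If $\alpha>\alpha_c$, then $b_n=o(a_n)$. If $\alpha\le\alpha_c$, then $B<\infty$ and $b_n\sim Bn^{2-\alpha}$.
\item[(b)] If $\beta\ge3$ and $\bxi=\bxi_n$ satisfies $\sum_i\Delta_n(w_i)=o(n)$, then $\sigma_n(\bxi)/a_n\to s_k>0$.
\end{enumerate}
\end{prop}

Thus $b_n/a_n\to b$ if $\alpha\ge\alpha_c$, while $b_n\ge n^ca_n$ if $\alpha<\alpha_c$. In the second case the Gaussian term in~\eqref{eq:Psi} decays faster than any power of $n$. Put $r_n:=a_n\vee b_n=n^{\chi+o(1)}$. Using $\Pi_n(u,w)\le Cnu^{-\tau}$ and $n\le a_n^\tau$, we read off from~\eqref{eq:Psi} that
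\begin{equation}\label{eq:facts}
\Psi_n(\bxi)\le C\,\Theta_n\Big(\frac{r_n}{u\vee r_n}\Big)^\tau\ \text{ for all }\bxi,\qquad
\Psi_n(\bxi)\sim\Theta_n\ \text{ if }\sum_i\Delta_n(w_i)=o(r_n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Fix $\delta\in(0,1)$. We claim that, for some $c=c(\delta)>0$,
\begin{equation}\label{eq:sharp}
\Delta_n\big((1+\delta)ny_n\big)=o(r_n),\qquad\Delta_n\big((1-\delta)ny_n\big)\ge n^cr_n .
\end{equation}
Note that $ny_*$ is the supremum of $\|z\|^d$ over $\Q_n$. In Examples (ii) and (iii) we have $\kappa(w,w')\ge w$ and $\varphi=1$ on $[0,1]$, so $\Delta_n(ny_*)\le1$. Also $\varphi<1$ on $(1,\infty)$ and $K(1+)=1$, so $\Lambda((1-\delta)y_*)<1$. This gives~\eqref{eq:sharp}. In Example~(i),
\[
\Delta_n(ny)=\int_{\Q_n}\E\exp\big(-(nyW/\|z\|^d)^\alpha\big)\,\ell(dz)+O(1).
\]
The ratio $nW/\|z\|^d$ is always at least $1/y_*$, and it is at most $(1+\delta)/y_*$ on a set of $\ell\otimes\P$-measure at least $cn$. Hence
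\[
cn\exp\big(-((1+\delta)y/y_*)^\alpha\big)\le\Delta_n(ny)\le n\exp\big(-(y/y_*)^\alpha\big)+1,
\]
and \eqref{eq:sharp} follows from $(y_n/y_*)^\alpha=(1-\chi)\log n$.

Let $\cA_\pm:=\{\bxi\in\cH_k\colon w_k>(1\pm\delta)ny_n\}$. Then $\nu_n^k(\cA_\pm)\sim(1\pm\delta)^{-k\tau}(q_ny_n^{-\tau})^k/k!$. By \eqref{eq:facts} and~\eqref{eq:sharp}, $\Psi_n\sim\Theta_n$ uniformly on $\cA_+$, and $\Psi_n\le C\Theta_n$ on $\cA_-\setminus\cA_+$. Using also~\eqref{eq:support}, the integral of $\Psi_n$ outside $\cA_-$ is $O(\Theta_nn^{-c\tau}q_n^k)$, which is negligible. Letting $\delta\downarrow0$ gives the asymptotics of $J_n(t)$. It also shows that $\Psi_n\,d\nu_n^k/J_n(t)$ is close in total variation to the normalised restriction of $\nu_n^k$ to $\cH_k\cap\{w_k>ny_n\}$. Theorem~\ref{thm:main} now gives the first two claims.

Finally let $\alpha<\alpha_c$, $z>1$ and $\bxi\in\cA_+$, so that $u\sim b_n$. The part of $Q_n(\bxi)$ in which some free weight exceeds $zb_n/c_*$ is at most $T_n(zb_n/c_*)\sim z^{-\tau}\Theta_n$. Integrating \eqref{eq:success} below over $zb_n/c_*<w<w_k$ gives a matching lower bound. Since $Q_n(\bxi)\sim\Theta_n$, the conditional probability of $W_{(k+1)}>zb_n/c_*$ tends to $z^{-\tau}$.
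\end{proof}

\subsection{The transition: Strategy and proof of Theorem~\ref{thm:poly}}

We split $J_n(t)$ according to whether $w_k$ is of order $n$ or much larger. The first part is an integral over $k+1$ hubs. In the second part we use $\sum_i\Delta_n(w_i)$ as the variable of integration.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We have $\kappa(w,W)\ge\kappa(w,1)\ge cw$. So the argument of $\varphi$ in $\pi_n(ny)$ is $O(1/y)$, uniformly in $z$ and $W$. By bounded convergence,
\begin{equation}\label{eq:Delta}
\Delta_n(ny)=(1+o(1))\,Dny^{-\eta}+O(1),\qquad p-\Lambda(y)\sim Dy^{-\eta},\qquad\text{as }n,y\to\infty.
\end{equation}
In particular $\Lambda<p$ everywhere. Write $J_n(t)=J_n'+J_n''$, where $J_n'$ is the integral over $w_k\le Mn$ and $J_n''$ is the rest.

\emph{The part $w_k\le Mn$.} For fixed $M$ we have $u\ge c_Mn$ here, so the last line of~\eqref{eq:Psi} applies and only weights $W\ge c_M'n$ contribute to it. As in~\eqref{eq:macro}, $J_n'/q_n^{k+1}$ converges to the finite limit
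\[
F^M:=\tau^{k+1}\int\I{y_1>\dots>y_{k+1},\ y_k\le M,\ \sum_i\Lambda(y_i)>kp}\prod_{i=1}^{k+1}y_i^{-\beta}dy_i ,
\]
and $F^M\uparrow F_{k+1}(kp)>0$ as $M\to\infty$. Since $\Lambda(y)\le Cy$, on the domain of integration we have $y_k\ge c$ and $y_{k+1}\ge cy_k^{-\eta}$. Hence $F_{k+1}(kp)\le C\int_c^\infty y^{(\eta-k)\tau-1}dy$, which is finite for $k>\eta$. From now on let $M=M_n\to\infty$ so slowly that $M_n\le\log n$, that $J_n'=o(q_n^{k+1}\log n)$, and that $J_n'\sim F_{k+1}(kp)q_n^{k+1}$ if $k>\eta$.

\emph{The part $w_k>M_nn$.} Put $r:=\sum_iDn(w_i/n)^{-\eta}$. By~\eqref{eq:Delta}, $u=b_n+(1+o(1))r+O(1)=o(n)$. By \eqref{eq:Pi} and Proposition~\ref{prop:defect}(b), uniformly on this set,
\[
\Psi_n(\bxi)\sim\psi_n\big((1+o(1))(b_n+r)+O(1)\big),\qquad
\psi_n(z):=\P(a_nZ_k\ge z)+\I{\beta\ge3}\,\frac{c_*^\tau n}{(z\vee a_n)^{\tau}}.
\]
Let $\eps_n:=DM_n^{-\eta}$. Under $\nu_n$ restricted to $w>M_nn$, one summand of $r$ takes values in $[0,\eps_nn]$, where its distribution function is $q_n(r/(Dn))^{\tau/\eta}$. By Dirichlet's integral, the image of $\nu_n^k$ on $\cH_k\cap\{w_k>M_nn\}$ under $r$ equals $(1+o(1))Aq_n^kn^{-\theta}\,d(r^\theta)$ on $[0,\eps_nn]$. It is bounded by this measure on $[\eps_nn,k\eps_nn]$, and it vanishes beyond. As $\psi_n$ is monotone, $J_n''/q_n^k$ is bounded from above and below by expressions of the form
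\begin{equation}\label{eq:onedim}
(1+o(1))\,An^{-\theta}\int_0^{\eps_n'n}\psi_n\big((1+o(1))(b_n+r)+O(1)\big)\,d(r^\theta),\qquad\eps_n'\in\{\eps_n,k\eps_n\}.
\end{equation}

Let $k<\eta$, that is, $\theta<\tau$. If $\alpha\ge\alpha_c$, substitute $r=a_ns$. The integrand converges to $\P(Z_k\ge b+s)$ and is at most $C(1+s)^{-\tau}$. So the integral is asymptotic to $a_n^\theta\,\E[(Z_k-b)_+^\theta]$. If $\alpha<\alpha_c$, substitute $r=b_ns$. The integral is then asymptotic to
\[
\Theta_nb_n^\theta\int_0^\infty(1+s)^{-\tau}\,d(s^\theta)=\Theta_nb_n^\theta\,\frac{\Gamma(1+\theta)\Gamma(\tau-\theta)}{\Gamma(\tau)} .
\]
In both cases $J_n''\sim I_nq_n^k$. Since $I_n\ge cq_n(n/r_n)^{\tau-\theta}$, the part $J_n'$ is negligible.

Now let $k\ge\eta$. If $\beta\ge3$ and $\alpha\ge\alpha_c$, the Gaussian term of $\psi_n$ contributes $(1+o(1))I_n$ to~\eqref{eq:onedim}, by the substitution $r=a_ns$. If $\beta\ge3$ and $\alpha<\alpha_c$, it is negligible. The remaining term, which is all of $\psi_n$ if $\beta<3$, is at most $Cn(r\vee r_n)^{-\tau}$. It is asymptotic to $c_*^\tau nr^{-\tau}$ for $r\ge r_n\log n$. If $\theta=\tau$, it therefore contributes
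\[
(1+o(1))\,A\tau c_*^\tau\,n^{1-\tau}\log(n/r_n)\sim H_n,
\]
and $J_n'$ is negligible. If $\theta>\tau$, it contributes $O(\eps_n^{\theta-\tau}q_n)=o(q_n)$, while $J_n'\sim H_nq_n^k$. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\section{Mean degrees: Proof of Proposition~\ref{prop:degrees}}\label{sec:degrees}

The quantity $\ell\{z\colon\|z\|^d\le r\}$ is at most $Cr$ for all $r>0$, and is asymptotic to $\mathsf v_dr$ as $r\to\infty$. Write $\varphi=\int_0^p\I{\varphi>s}\,ds$. The sets $\{\varphi>s\}$ are intervals starting at $0$ whose lengths integrate to $\int\varphi$. It follows that $\int\varphi(\|z\|^d/a)\,\ell(dz)\le Ca$ for all $a>0$, and that
\[
\int_{\Q_n}\varphi(\|z\|^d/a)\,\ell(dz)\sim a\,\mathsf v_d\int_0^\infty\varphi(x)\,dx\qquad\text{as }a\to\infty,\ a/n\to0 .
\]
Insert $a=\kappa(w,W)$. Since $\kappa(w,W)/w$ has an integrable bound, we obtain $\lambda(w)\le Cw$, and (b) follows by dominated convergence. In particular $\mu<\infty$, and $m_n/n\uparrow\mu$ by monotone convergence. The bound $\pi_n\le pn$ is clear. This proves (a).

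For (c), write $\Lambda(y)=\E\varphi(R/y)$, where $R=\|U\|^d/K(W)$ and $U$ is uniform on $\Q_1$ and independent of $W$. The law of $R$ is equivalent to Lebesgue measure on some interval $(0,r_*)$. As $\varphi$ has only countably many discontinuities, $\Lambda$ is continuous, with $\Lambda(0+)=0$ and $\Lambda(\infty)=p$. For the same reason $\pi_n(ny)/n\to\Lambda(y)$ for each $y$, by bounded convergence; in the lattice case we write the sum as the integral of a step function. The functions involved are monotone with values in $[0,p]$, so the convergence is uniform.

Suppose that $\Lambda(y)=\Lambda(y')$ with $y<y'$. Then $\varphi(r/y)=\varphi(r/y')$ for almost every $r<r_*$. Iterating, for almost every such $r$ we get $\varphi(r/y)=\varphi((y/y')^jr/y)$ for all $j$, and the right-hand side tends to $p$. Hence $\Lambda(y)=p$. \qed

\section{Fluctuations of the bulk: Proof of Proposition~\ref{prop:bulk}}\label{sec:bulk}

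\subsection{Setup and main techniques}

In this section and the next we write $\P,\E,T$ for $\P^\bxi,\E^\bxi,T_n$. Karamata's theorem~\cite[Sections~1.5--1.6]{BGT} gives
\begin{equation}\label{eq:karamata}
n\E[W\I{W>h}]\le ChT(h),\qquad\text{and}\qquad nS(h)\le Ch^2T(h)\ \text{ if }\beta<3 .
\end{equation}
If $\beta\ge3$, then $S$ is slowly varying and $h^2\P(W>h)=o(S(h))$, so $T(a_n)\to0$. In all cases $a_n=n^{1/(\tau\wedge2)+o(1)}$ and $a_n\ge c\sqrt n$.

For $z\ge a_n$ put $h(z):=zT(z)^{1/(4\tau)}$, so that $h_n=h(a_n)$. Since $z^{-2\tau}\le T(z)\le1$, we have $\sqrt z\le h(z)\le z$, and for $\beta\ge3$ also $z_n\le a_n^{51/50}$. Potter's bounds~\cite[Theorem~1.5.6]{BGT} give
\begin{equation}\label{eq:potter}
T(h(z))\le C\Big(\frac z{h(z)}\Big)^{4\tau/3}T(z)=CT(z)^{2/3},\qquad
T(z)\ge c\Big(\frac z{a_n}\Big)^{-2\tau}T(a_n).
\end{equation}

We use the following form of a theorem of Rudzkis, Saulis and Statulevi\v cius. It is the case of exponent $3$ in \cite[Lemma~2.3 and Corollary~2.1]{SS}; see also \cite[Section~1.3 and Theorem~2.3]{DJS}. Here $\cum_j$ denotes the $j$th cumulant.

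\begin{lem}\label{lem:RSS}
Let $Y_n$ have mean $0$ and variance $1$, and suppose that $|\cum_j(Y_n)|\le(j!)^3/\omega_n^{j-2}$ for all $j\ge3$, where $\omega_n\to\infty$. If $0\le x_n=o(\omega_n^{1/15})$, then $\P(Y_n\ge x)\sim\bPhi(x)$ uniformly in $x\le x_n$.
\end{lem}

Cumulant bounds for weighted random connection models were obtained in~\cite{HHO}, and spanning trees are a standard tool for such bounds~\cite{FMN}. We need a version with the correct dependence on the truncation level.

\begin{lem}\label{lem:cumulant}
Let $(\zeta_i)_{i\le N}$ and $(U_{il})_{i\le l\le N}$ be independent random elements. Let $Y_{il}=Y_{li}\in[0,1]$ be a function of $(\zeta_i,\zeta_l,U_{il})$, where $i=l$ is allowed. Put $f_i:=\sum_l\E[Y_{il}\mid\zeta_i]$, and suppose that $f_i\le M$ for all $i$, where $M\ge1$. Then, for $j\ge2$,
\[
\Big|\cum_j\Big(\sum_{i\le l}Y_{il}\Big)\Big|\le(4j^3)^j\,M^{j-2}\sum_i\E[f_i+f_i^2].
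\]
\end{lem}

\begin{proof}
The cumulant is the sum, over all $j$-tuples $(e_1,\dots,e_j)$ of index pairs, of the joint cumulants
\[
\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{P\in\mathcal P}\E\prod_{s\in P}Y_{e_s},
\]
where $\mathcal P$ runs through the partitions of $\{1,\dots,j\}$. By independence, a joint cumulant vanishes unless $e_1,\dots,e_j$ form a connected multigraph. Call the pattern of coincidences among the $2j$ endpoints the \emph{shape} of the tuple. There are at most $(2j)^{2j}$ shapes, and $\sum_{\mathcal P}(|\mathcal P|-1)!\le j^j$. So it suffices to fix $\mathcal P$ and a connected shape, and to bound the sum of the products over all injective labellings of the shape by $M^{j-2}\sum_i\E[f_i+f_i^2]$.

If the shape has one vertex, keep one factor $Y_{ii}$ and bound the others by $1$. The sum is then at most $\sum_i\E f_i$.

Otherwise, keep the factors belonging to a spanning tree and bound the others by $1$. Take an independent copy of the whole system for each block $P$, and evaluate each remaining factor in the copy of its block. The product of expectations becomes a single expectation. Suppose that $l$ labels a leaf attached to $i$. The variables $\zeta_l$ and $U_{il}$ occur in only one factor. Integrating them out and summing over $l$ replaces this factor by at most a copy of $f_i$, which is at most $M$. Remove leaves in this way until at most two edges remain. This costs at most $M^{j-2}$. A single edge then contributes at most $\sum_i\E f_i$. A path of two edges contributes at most $\sum_i\E[f_if_i']\le\sum_i\E f_i^2$, where $f_i'$ is $f_i$ or an independent copy of it.
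\end{proof}

Write $g(\zeta,\zeta')$ for the connection probability of $\zeta=(x,w)$ and $\zeta'=(x',w')$, with $g=0$ if $x=x'$. Let $\nu_n'$ be the intensity measure of the free vertices. Define
\begin{equation}\label{eq:f}
f_h(\zeta):=\I{w\le h}\Big(\int_{w'\le h}g(\zeta,\zeta')\,\nu_n'(d\zeta')+\sum_{i=1}^kg(\zeta,\xi_i)\Big).
\end{equation}
Then $f_h(\zeta)\le Cw\I{w\le h}$. If $T(h)\le1$, then $f_h(\zeta)=\I{w\le h}(\pi_n(w)+O(1))$.

In the lattice case $X_h=\sum_{\{x,y\}}Y_{xy}+\sum_xY_{xx}$, with sums over free sites. Here $Y_{xy}$ indicates an edge between $x$ and $y$, and $Y_{xx}\le k$ counts the planted neighbours of $x$. Both are set to zero if a free weight involved exceeds $h$. Lemma~\ref{lem:cumulant}, applied to $X_h/(k+1)$, and the bound $j^j\le\mathrm e^jj!$ give
\begin{equation}\label{eq:cum}
|\cum_j(X_h)|\le C^j(j!)^3\,h^{j-2}\,nS(h),\qquad j\ge2 .
\end{equation}
In the Poisson case take $N$ independent marks $\zeta_i$. Each is absent with probability $1-n/N$ and otherwise has law $\nu_n/n$. The lemma gives \eqref{eq:cum} for the graph on these vertices, with $C$ independent of $N$. As $N\to\infty$, the number of vertices present converges to a Poisson variable with all moments, and $X_h$ is bounded by a polynomial in this number. So the cumulants converge, and \eqref{eq:cum} holds in the Poisson case too.

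We also need the decomposition $X_h-\E X_h=X_h^{\rm lin}+X_h^{\rm rem}$, for $h\le\infty$, where $X_h^{\rm lin}$ is the centred sum of $f_h$ over the free vertices. By Hoeffding's decomposition in the lattice case, and by the Mecke formula in the Poisson case, the two terms are uncorrelated, and
\begin{align}
\Var X_h^{\rm lin}&=\begin{cases}\sum_x\Var f_h(x,W)&\text{(lattice)},\\[1mm] \int f_h^2\,d\nu_n&\text{(Poisson)},\end{cases}\label{eq:varlin}\\
\Var X_h^{\rm rem}&=\sum_{i=1}^k\int_{w\le h}g(\zeta,\xi_i)\big(1-g(\zeta,\xi_i)\big)\,\nu_n'(d\zeta)\notag\\
&\qquad+\begin{cases}\sum_{\{x,y\}}\big(\Var Y_{xy}-2\Var\E[Y_{xy}\mid W_x]\big)&\text{(lattice)},\\[1mm] \frac12\iint_{w,w'\le h}g\,d\nu_n\,d\nu_n&\text{(Poisson)}.\end{cases}\label{eq:varrem}
\end{align}
In particular $\Var X_h^{\rm rem}\le kn+m_n\le Cn$.

\subsection{Proof of Proposition~\ref{prop:bulk}}

(a) By~\eqref{eq:cum}, $|\cum_i(X_h)|\le C_i(h^2+nS(h))^{i/2}$ for $i\ge2$. The $j$th central moment is a finite sum of products of such cumulants whose orders add up to $j$.

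\smallskip
(b) By~\eqref{eq:potter}, $T(h_n)\to0$. Hence $n(S(a_n)-S(h_n))\le a_n^2T(h_n)=o(a_n^2)$, and so $nS(h_n)\asymp a_n^2$. The case $j=2$ of~\eqref{eq:cum} gives $\sigma_n(\bxi)\le Ca_n$.

For the lower bound, fix $w'$ with $\P(W\le w')>0$. By Proposition~\ref{prop:degrees}(a) and~(b) there is a constant $w''$ such that
\[
f_{h_n}(x,w)-f_{h_n}(x,v)\ge cw\qquad\text{for }v\le w'\text{ and }w''\le w\le h_n.
\]
Use $\Var f_{h_n}(x,W)=\frac12\E(f_{h_n}(x,W)-f_{h_n}(x,W'))^2$ in the lattice case and $f_{h_n}\ge0$ in the Poisson case. In both, \eqref{eq:varlin} is at least $cn\E[W^2\I{w''\le W\le h_n}]\ge cnS(h_n)$. Thus $\sigma_n(\bxi)\asymp a_n$.

By~\eqref{eq:cum}, the standardised variable $X_{h_n}$ now satisfies the hypothesis of Lemma~\ref{lem:RSS} with $\omega_n=ca_n/h_n=cT(a_n)^{-1/(4\tau)}$. Since $z_n/a_n=o(\omega_n^{1/15})$, the claim follows.

\smallskip
(c) Take $h=\infty$. As $\sqrt n=o(a_n)$, we may discard $X_\infty^{\rm rem}$. Fix $M$ and write $f_\infty(\zeta)-c_*w=f^{(1)}(\zeta)+f^{(2)}(\zeta)$, where $f^{(1)}$ is supported on $w\le Ma_n$ and $f^{(2)}$ on $w>Ma_n$. By Proposition~\ref{prop:degrees}(b), $S(\infty)=\infty$ and~\eqref{eq:karamata}, the centred sum of $f^{(1)}$ has variance $o(nS(Ma_n))=o(a_n^2)$. By~\eqref{eq:karamata}, the centred sum of $f^{(2)}$ has $L^1$-norm at most $CM^{1-\tau}a_n$ for large $n$, with $C$ independent of $M$.

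Letting $M\to\infty$, we may therefore replace $X_\infty^{\rm lin}$ by $c_*$ times the centred sum of the free weights. The number of free vertices is $n+O(\sqrt n)$ in probability. So this sum, divided by $a_n$, converges in law to $Z$ by the classical stable limit theorem. \qed

\section{One further large vertex: Proof of Proposition~\ref{prop:one}}\label{sec:one}

It suffices to prove the estimate along an arbitrary sequence $\bxi=\bxi_n$ with $w_k\ge\delta_0n$. Passing to subsequences, we may assume that $u/n$ converges, that $u/a_n$ converges in $[-\infty,\infty]$, and, if $\beta\ge3$, that either $u\le z_n$ for all $n$ or $u>z_n$ for all $n$.

In the lattice case, planting removes $k$ vertices of bounded mean degree. Hence in both cases $\E X=m_n+\sum_i\pi_n(w_i)+O(1)$. Since $0\le|E_n|-X\le k^2$,
\begin{equation}\label{eq:sandwich}
\{X-\E X\ge u+C\}\subseteq\{|E_n|\ge m_n+t\}\subseteq\{X-\E X\ge u-C\}.
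\end{equation}
By Proposition~\ref{prop:degrees}(a) and~\eqref{eq:karamata},
\begin{equation}\label{eq:shift}
0\le\E X-\E X_h\le ChT(h).
\end{equation}

\subsection{Typical fluctuations}

Suppose that $\lim u/a_n<\infty$. Then $\Psi_n(\bxi)$ is bounded away from zero, and the constraint on the free weights fails with probability at most $T(\delta_0n)\to0$. If $\beta<3$, the claim follows from Proposition~\ref{prop:bulk}(c) and $L(u\vee a_n)\sim L(a_n)$. If $\beta\ge3$, then $\P(X\ne X_{h_n})\le T(h_n)\to0$ and $\E X-\E X_{h_n}=o(a_n)$. The claim follows from Proposition~\ref{prop:bulk}(b) and $T(a_n)\to0$.

\subsection{Choice of the truncation level}

From now on $u/a_n\to\infty$, so that $T(u)\to0$. We say that $u$ is in the \emph{Gaussian zone} if $\beta\ge3$ and $u\le z_n$. Put $h:=h_n$ in the Gaussian zone and $h:=h(u)$ otherwise. Write
\[
R(z):=\P(X_h-\E X_h\ge z),\qquad\phi:=\I{\beta\ge3}\,\bPhi(u/\sigma_n(\bxi)).
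\]
We claim that
\begin{equation}\label{eq:level}
T(h)^2=o(T(u)),\qquad h^2+nS(h)=o(u^2),
\end{equation}
and that, whenever $|s|\le C(1+hT(h))$,
\begin{equation}\label{eq:R}
R(u+s)=\phi+o(\phi+T(u)),\qquad T(h)\,R(0.9u)=o(\phi+T(u)).
\end{equation}

In the Gaussian zone, \eqref{eq:potter} gives $T(h)\le CT(a_n)^{2/3}$ and $T(u)\ge cT(a_n)^{51/50}$. Also $h^2+nS(h)\le Ca_n^2$. This proves~\eqref{eq:level}. Next,
\[
u|s|/a_n^2\le Cz_n/a_n^2+CT(a_n)^{2/3-1/(100\tau)}\to0,
\]
so Proposition~\ref{prop:bulk}(b) gives $R(u+s)\sim\phi$. It also gives $R(0.9u)\le C\phi^{3/4}$, because $0.9^2>3/4$. Since $T(h)=o(T(u)^{1/4})$, we get $T(h)R(0.9u)=o(T(u)^{1/4}\phi^{3/4})=o(\phi+T(u))$.

Outside the Gaussian zone, the first part of~\eqref{eq:level} follows from~\eqref{eq:potter}. We show that
\begin{equation}\label{eq:power}
h^2+nS(h)\le Cu^2\,T(u)^c .
\end{equation}
For $h^2$ this holds by definition. If $\beta<3$, then $nS(h)\le Ch^2$ by~\eqref{eq:karamata}. If $\beta\ge3$, put $x:=u/a_n$. From $u>z_n$ and~\eqref{eq:potter} we get $T(u)\ge cx^{-102\tau}$. As $S$ is slowly varying, $nS(h)\le nS(u)\le Ca_n^2x=Cu^2/x$. This proves~\eqref{eq:power}, and it also shows that $\phi\le\exp(-cx^2)=o(T(u))$. By \eqref{eq:power} and Proposition~\ref{prop:bulk}(a) with $j$ large, $R(u/2)=o(T(u))$. So \eqref{eq:level} and~\eqref{eq:R} hold here as well.

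\subsection{No heavy vertex or one heavy vertex}

Call a free vertex \emph{heavy} if its weight exceeds $h$. Let $Q^{(i)}$ be the part of $Q_n(\bxi)$ with exactly $i$ heavy vertices. Two or more heavy vertices occur with probability at most $T(h)^2$, so
\[
Q_n(\bxi)=Q^{(0)}+Q^{(1)}+o(T(u)).
\]
Let $\P^\zeta$ be the law with a further heavy vertex $\zeta=(x,w)$ planted; the edges of $\zeta$ count towards $X$ but not towards $X_h$. In the Poisson case $X_h$ has the same law under $\P^\zeta$ and $\P$. In the lattice case, passing from $\P$ to $\P^\zeta$ deletes the site $x$ from $X_h$. This lowers $X_h$ by a nonnegative amount of bounded mean.

\medskip
\noindent\textbf{No heavy vertex.} In this case $X=X_h$, and the constraint on the weights holds because $h=o(n)$. By the comparison just made and a union bound,
\[
\P(X_h-\E X_h\ge z,\text{ there is a heavy vertex})\le T(h)R(z)=o(R(z)).
\]
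Together with \eqref{eq:sandwich}, \eqref{eq:shift} and~\eqref{eq:R}, this gives $Q^{(0)}=\phi+o(\phi+T(u))$.

\medskip
\noindent\textbf{One heavy vertex.} We have $Q^{(1)}=\int_{h<w<w_k}P(\zeta)\,\nu_n'(d\zeta)$, where
\[
P(\zeta):=\P^\zeta\big(|E_n|\ge m_n+t,\ \zeta\text{ is the only heavy vertex}\big).
\]
On this event $X=X_h+D_\zeta$, where $D_\zeta$ counts the neighbours of $\zeta$ that belong to $\bxi$ or have weight at most $h$. It is a sum of independent Bernoulli and Poisson variables, with mean $\pi_n(w)+O(1)$. Fix $\delta\in(0,\frac12)$ and distinguish three ranges of $w$.
\begin{itemize}
\item[$\rhd$] If $\pi_n(w)\le u/20$, Chernoff's bound gives $\P^\zeta(D_\zeta>0.09u)\le\mathrm e^{-cu}$. Hence $P(\zeta)\le R(0.9u)+\mathrm e^{-cu}$. The range has mass at most $T(h)$, so by~\eqref{eq:R} it contributes $o(\phi+T(u))$.
\item[$\rhd$] If $u/20<\pi_n(w)<(1-\delta)u$, then $P(\zeta)\le R(\delta u/4)+\P^\zeta(D_\zeta>(1-\delta/2)u)$. This tends to zero uniformly, by Chebyshev's inequality, Proposition~\ref{prop:bulk}(a) and~\eqref{eq:level}. The range has mass at most $T(cu)\le CT(u)$, so it contributes $o(T(u))$.
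\item[$\rhd$] The range $\pi_n(w)\ge(1-\delta)u$ contributes at most $\Pi_n((1-\delta)u,w_k)$.
\end{itemize}
Conversely, let $\pi_n(w)\ge(1+\delta)u$, which implies $w>h$. With $\P^\zeta$-probability tending to one, there is no other heavy vertex, $D_\zeta\ge(1+\delta/2)u$, and $X_h\ge\E X-\delta u/3$. Here we used Chebyshev's and Markov's inequalities, \eqref{eq:shift} and~\eqref{eq:level}. Thus
\begin{equation}\label{eq:success}
P(\zeta)\to1\qquad\text{uniformly over }\pi_n(w)\ge(1+\delta)u .
\end{equation}
Altogether, for every fixed $\delta$,
\begin{equation}\label{eq:twosided}
\Pi_n((1+\delta)u,w_k)-o(\phi+T(u))\le Q_n(\bxi)-\phi\le\Pi_n((1-\delta)u,w_k)+o(\phi+T(u)).
\end{equation}

\subsection{Conclusion}

If $u=o(n)$, then \eqref{eq:Pi} and~\eqref{eq:twosided} give $Q_n(\bxi)\sim\phi+c_*^\tau T(u)$. Each line of~\eqref{eq:Psi} is asymptotic to this expression. For the first line, use $\P(Z>x)\sim x^{-\tau}$ and $T(a_n)=1$. For the third, use \eqref{eq:Pi} and the fact that $u>n/\log n$ lies outside the Gaussian zone.

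Suppose finally that $u/n\to u_0>0$. Then $T(u)\asymp q_n$, $\phi=o(q_n)$ and $\Psi_n(\bxi)=\Pi_n(u,w_k)$. It remains to show that
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\,q_n^{-1}\big(\Pi_n((1-\delta)u,w_k)-\Pi_n((1+\delta)u,w_k)\big)=0 .
\]
If $u_0<p$, this follows from Proposition~\ref{prop:degrees}(c), since $\Lambda$ has a continuous inverse on $(0,p)$. If $u_0\ge p$, then $k\ge1$, and $u\le(k+\frac12)pn-k\pi_n(w_k)$ forces $\pi_n(w_k)\le(1-\frac1{2k}+o(1))pn$. Both terms then vanish for $\delta<1/(2k)$. \qed

\section{Too few hubs: Proof of Proposition~\ref{prop:few}}\label{sec:few}

No vertices are planted in this section. Fix $a\in(1/\tau,1)$ and put $h:=n^a$. Recall that $q_n=n^{1-\tau+o(1)}$. Each of the following events has probability $o(q_n^{k+1})$.
\begin{itemize}
\item[$\rhd$] $X_h>m_n+pn/8$. Indeed, $\E X_h\le m_n$ and $h^2+nS(h)\le Cnh$. So Proposition~\ref{prop:bulk}(a) bounds the probability by $C_j(h/n)^{j/2}$ for every even $j$.
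\item[$\rhd$] More than $N_0$ weights exceed $h$, where $N_0$ is a large constant. The probability is at most $T_n(h)^{N_0}=n^{-(a\tau-1)N_0+o(1)}$.
\item[$\rhd$] Some vertex $x$ has degree above $\pi_n(W_x)+n^{2/3}$. Given a vertex and its weight $w$, its degree is Poisson or a sum of independent Bernoulli variables, with mean $\pi_n(w)\le n$. Bernstein's inequality and a union bound give the estimate $n\exp(-cn^{1/3})$.
\end{itemize}
Suppose that none of these occurs, and that fewer than $k$ weights are at least $\delta_0n$. We bound $|E_n|$ by $X_h$ plus the degrees of the vertices of weight above $h$. Proposition~\ref{prop:degrees}(a) gives
\[
|E_n|\le m_n+pn/8+(k-1)pn+N_0\big(C\delta_0n+n^{2/3}\big).
\]
Neither $N_0$ nor $C$ depends on $\delta_0$. For small $\delta_0$ the right-hand side is therefore below $m_n+(k-\frac12)pn$. \qed

\section{Defect and variance: Proof of Proposition~\ref{prop:defect}}\label{sec:defect}

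(a) For $0<a<\tau\wedge2$ we have
\[
\E[\kappa(W,W')^a]\le C\,\E\big[W^a(W')^{a\gamma}\I{W\ge W'}\big]\le C\,\E\big[(W')^{a(\gamma+1)-\tau}\big]<\infty,
\]
because $\gamma+1=\tau\vee2$, so that $a(\gamma+1)<2\tau$. Note that $1<\alpha_c<\tau\wedge2$. By definition,
\[
b_n=\frac n2\int_{\R^d\setminus\Q_n}\E\,\varphi\Big(\frac{\|z\|^d}{\kappa(W,W')}\Big)\,\ell(dz),
\]
and for $a>1$
\[
\int_{\R^d\setminus\Q_n}\|z\|^{-da}\,\ell(dz)\sim n^{1-a}\int_{\R^d\setminus\Q_1}\|z\|^{-da}\,dz .
\]
If $\alpha>\alpha_c$, choose $a$ with $\alpha_c<a<\alpha\wedge\tau\wedge2$. Then $\varphi(x)\le Cx^{-a}$, and so $b_n=O(n^{2-a})=o(a_n)$. If $\alpha\le\alpha_c$, then $B<\infty$, and dominated convergence gives $r^\alpha\,\E\varphi(r/\kappa(W,W'))\to c_\infty\E[\kappa(W,W')^\alpha]$ as $r\to\infty$. Hence $b_n\sim Bn^{2-\alpha}$.

\smallskip
(b) We evaluate \eqref{eq:varlin} and~\eqref{eq:varrem} at $h=h_n$. If $\beta=3$, then \eqref{eq:varrem} is $O(n)=o(a_n^2)$. By Proposition~\ref{prop:degrees}(a) and~(b), \eqref{eq:varlin} is asymptotic to $c_*^2nS(h_n)=2c_*^2n\log h_n\sim c_*^2a_n^2$.

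Let $\beta>3$. We have $0\le g\le p$ and $\int(p-g(\zeta,\xi_i))\,\nu_n(d\zeta)=\Delta_n(w_i)=o(n)$. So $g(\cdot,\xi_i)-p$ tends to zero in $L^2(\nu_n'/n)$. The integral in~\eqref{eq:f} differs from $\pi_n(w)$ by a bounded nonnegative function, whose $\nu_n$-integral is at most $nT_n(h_n)+k\,\E\pi_n(W)=o(n)$. Moreover $\pi_n(w)\uparrow\lambda(w)\le Cw$ and $\E W^2<\infty$. Hence $f_{h_n}(\zeta)-\lambda(w)-kp$ tends to zero in $L^2(\nu_n'/n)$.

It follows that \eqref{eq:varlin}, divided by $n$, tends to $\Var\lambda(W)$ in the lattice case and to $\E[(\lambda(W)+kp)^2]$ in the Poisson case. The first term of~\eqref{eq:varrem}, divided by $n$, tends to $kp(1-p)$. The second term, divided by $n$, tends to $\mu$ in the Poisson case. In the lattice case it tends, by dominated convergence, to
\[
\sum_{z\ne0}\Big(\tfrac12\E\lambda(W,z)-\tfrac12\E[\lambda(W,z)]^2-\Var\lambda(W,z)\Big).
\]
These limits add up to $s_k^2$, which is positive by Proposition~\ref{prop:bulk}(b). \qed

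\subsection*{Concluding remarks on the range of the results}

Theorem~\ref{thm:main} covers every excess of order at most $n$. It makes no assumption on the rate at which $\varphi$ approaches $p$ or $0$. Such rates, and the Pareto law, are used only to put the integral $J_n$ into closed form. We do not treat an excess of larger order than $n$, where the number of hubs grows with the volume.

\begin{thebibliography}{99}

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{Ch12} A.~Chakrabarty. Effect of truncation on large deviations for heavy-tailed random vectors. \emph{Stochastic Process. Appl.}, 122, 2012. arXiv:1107.2476.

\bibitem{Ch17} A.~Chakrabarty. Large deviations for truncated heavy-tailed random variables: a boundary case. arXiv:1107.2736.

\bibitem{CB} A.~Chong and K.~Borovkov. Large deviation probabilities for sums of censored random variables with regularly varying distribution tails. arXiv:2506.03727, 2025.

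\bibitem{DHH} M.~Deijfen, R.~van~der Hofstad, and G.~Hooghiemstra. Scale-free percolation. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49:817--838, 2013.

\bibitem{DDS} D.~Denisov, A.~B. Dieker, and V.~Shneer. Large deviations for random walks under subexponentiality: the big-jump domain. \emph{Ann. Probab.}, 36:1946--1991, 2008.

\bibitem{DJS} H.~D\"oring, S.~Jansen, and K.~Schubert. The method of cumulants for the normal approximation. \emph{Probab. Surv.}, 19:185--270, 2022. arXiv:2102.01459.

\bibitem{FMN} V.~F\'eray, P.-L. M\'eliot, and A.~Nikeghbali. \emph{Mod-$\phi$ Convergence: Normality Zones and Precise Deviations}. Springer, 2016.

\bibitem{GGLM} P.~Gracar, A.~Grauer, L.~L\"uchtrath, and P.~M\"orters. The age-dependent random connection model. \emph{Queueing Syst.}, 93:309--331, 2019.

\bibitem{GHMM} P.~Gracar, M.~Heydenreich, C.~M\"onch, and P.~M\"orters. Recurrence versus transience for weight-dependent random connection models. \emph{Electron. J. Probab.}, 27:1--31, 2022.

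\bibitem{HHO} N.~Heerten, C.~Hirsch, and M.~Otto. Cumulant method for weighted random connection models. arXiv:2311.00600, 2023.

\bibitem{HJ} C.~Hirsch and P.~Juh\'asz. On the topology of higher-order age-dependent random connection models. arXiv:2309.11407, 2023.

\bibitem{HHKMM} R.~van~der Hofstad, P.~van~der Hoorn, C.~Kerriou, N.~Maitra, and P.~M\"orters. Condensation in scale-free geometric graphs with excess edges. arXiv:2405.20425, 2024.

\bibitem{KM} C.~Kerriou and P.~M\"orters. The fewest-big-jumps principle and an application to random graphs. arXiv:2206.14627, 2022.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{Na} S.~V. Nagaev. Large deviations of sums of independent random variables. \emph{Ann. Probab.}, 7:745--789, 1979.

\bibitem{Ro} L.~V. Rozovskii. Probabilities of large deviations of sums of independent random variables with common distribution function in the domain of attraction of the normal law. \emph{Theory Probab. Appl.}, 34:625--644, 1989.

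\bibitem{SS} L.~Saulis and V.~A. Statulevi\v cius. \emph{Limit Theorems for Large Deviations}. Kluwer, 1991.

\bibitem{SZ} C.~Stegehuis and B.~Zwart. Scale-free graphs with many edges. \emph{Electron. Commun. Probab.}, 28:1--11, 2023.

\bibitem{Zo} V.~M. Zolotarev. \emph{One-dimensional Stable Distributions}. American Mathematical Society, 1986.

\end{thebibliography}

\end{document}
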